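\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\legendre}[2]{\genfrac{(}{)}{}{}{#1}{#2}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title{A short proof of the limit theorem for Legendre paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Legendre path of an odd prime $p$ is obtained by interpolating linearly the partial sums of the Legendre symbol modulo $p$, divided by $\sqrt p$. Hussain and Lamzouri proved that, for a random prime $Q\le p\le 2Q$, this path converges in law in $C([0,1])$, as $Q\to\infty$, to a Fourier series with Rademacher random completely multiplicative coefficients. We give a short unconditional proof of their theorem, which needs neither Burgess's bound nor any large sieve inequality, and uses no tightness criterion. The main step passes from one prime to a product of four primes by H\"older's inequality, after which the trivial bound for a character sum suffices.
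\end{abstract}

\subjclass[2020]{Primary 11L40; Secondary 11K65, 60F17}

\maketitle

\section{Introduction}

For an odd prime $p$, the excess of quadratic residues over non-residues up to $x$ is the character sum
$$S_p(x):=\sum_{n\le x}\legendre{n}{p}.$$
Montgomery and Vaughan \cite{MV79} showed that $\max_x|S_p(x)|$ has order $\sqrt p$ for most $p$. To describe the whole graph of $S_p$ at this scale, one introduces the \textbf{Legendre path} $f_p\in C([0,1])$, which takes the value $S_p(j)/\sqrt p$ at $j/p$ for $0\le j\le p$ and is linear between these points. We shall only use the fact that $f_p(t)=S_p(pt)/\sqrt p+O(1/\sqrt p)$, which also holds if the vertices are placed at the points $j/(p-1)$.

It is convenient to treat the path and its random model together. Let $\M$ be the set of completely multiplicative functions $h:\mathbb Z\setminus\{0\}\to\{-1,0,1\}$ with $h(1)=1$. It contains the Jacobi symbol $\chi_m:=\legendre{\cdot}{m}$ for every odd $m\ge1$. For $h\in\M$ we put
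$$F_{h,N}(t):=\frac{\varepsilon_h}{2\pi i}\sum_{0<|n|\le N}h(n)\frac{1-e(-nt)}{n},$$
where $e(t):=e^{2\pi i t}$, and $\varepsilon_h$ is $1$ or $i$ according as $h(-1)$ is $1$ or $-1$. Pairing $n$ with $-n$ gives
\begin{equation}\label{eq:real}
F_{h,N}(t)=\frac1\pi\sum_{n=1}^{N}\frac{h(n)}{n}\times
\begin{cases}\sin(2\pi nt)&\text{if } h(-1)=1,\\ 1-\cos(2\pi nt)&\text{if } h(-1)=-1.\end{cases}
\end{equation}
P\'olya's Fourier expansion \cite[(9.19)]{MVBook}, combined with the evaluation of the quadratic Gauss sum, states that for every integer $Z\ge1$
\begin{equation}\label{eq:Polya}
\|f_p-F_{\chi_p,Z}\|_\infty\ll\frac1{\sqrt p}+\frac{\sqrt p\log p}{Z}.
\end{equation}
The model for $\chi_p$ is the random element $\X$ of $\M$ whose values at $-1$ and at the primes are independent and uniformly distributed on $\{-1,1\}$. The model for $f_p$ is the random Fourier series $F_\X:=\lim_{N\to\infty}F_{\X,N}$. We check in Proposition \ref{pro:random} that this limit exists in $C([0,1])$ almost surely.

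Throughout, $Q$ is a large integer and $\pi^*(Q)\asymp Q/\log Q$ is the number of primes $Q\le p\le 2Q$. We write $\ex_Q$ for the average over these primes, and $\mathcal F_Q$ for the path $f_p$ of one of them chosen uniformly at random. Our purpose is to give a simple proof of the following result.

\begin{thm}[Hussain and Lamzouri \cite{HL}]\label{thm:main}
The process $\mathcal F_Q$ converges in law to $F_\X$ in $\big(C([0,1]),\|\cdot\|_\infty\big)$ as $Q\to\infty$. That is, every bounded continuous map $\phi:C([0,1])\to\mathbb R$ satisfies
\begin{equation}\label{eq:main}
\lim_{Q\to\infty}\frac1{\pi^*(Q)}\sum_{Q\le p\le 2Q}\phi(f_p)=\ex\,\phi(F_\X).
\end{equation}
\end{thm}

We truncate both Fourier series at a fixed height $Y$. Section \ref{s:random} shows that $F_{\X,Y}$ is uniformly close to $F_\X$ on average, and Section \ref{s:finite} that $F_{\chi_p,Y}$ converges in law to $F_{\X,Y}$. The difficulty is to show that $F_{\chi_p,Y}$ is uniformly close to $f_p$ on average, which we do in Section \ref{s:tail}. There the fourth power of each dyadic block of $F_{h,Z}$ is bounded by a quantity $W_N(h)$ which is positive in two ways: it is a linear form in $h$ with non-negative coefficients, and its values on $\M$ are non-negative. The first property lets us replace $p$ by a product of four primes, using H\"older's inequality. The second lets us replace these products by all odd integers up to $16Q^4$. The resulting character sums are much longer than their periods, so they can be bounded trivially.

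\begin{rem}
Limit theorems of this type were proved by Kowalski and Sawin \cite{KS} for Kloosterman sums, and by Hussain \cite{Hu} for the characters to a large prime modulus. Hussain first obtained Theorem \ref{thm:main} under the Generalized Riemann Hypothesis. The unconditional proof in \cite{HL} establishes convergence of finite distributions, for either the values or the Fourier coefficients of the path, and then tightness. The latter step uses a variant of Kolmogorov's criterion, Burgess's bound \cite{Bu}, and the large sieve inequalities of Heath-Brown \cite{HB} and of Montgomery and Vaughan \cite{MV79}. One could instead start from Lamzouri's bounds \cite{La} for the tail of P\'olya's series. These are far sharper than ours, but they also rest on those two large sieve inequalities.

Besides \eqref{eq:Polya}, our arithmetic inputs are the divisor bound, quadratic reciprocity and the Siegel--Walfisz theorem. All three already enter \cite{HL}, the last in a stronger form. In Remark \ref{rem:sieve} we show that even the Siegel--Walfisz theorem can be avoided.
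\end{rem}

\begin{rem}
The closest earlier argument is that of Kalmynin \cite{Ka}, who found the limiting law of $S_p(pt)/\sqrt p$ for a \emph{fixed} $t$. As he does, we use the Siegel--Walfisz theorem for frequencies up to a power of $\log Q$, and an extension to all odd moduli beyond that point. Moments of dyadic blocks of P\'olya's series are used in \cite{La}; see also \cite{MV79,BGGK}. Lemma \ref{lem:block}(a) is a case of Nikolskii's classical inequality. Kasugai \cite{Kas} recently used it, with the same concluding approximation argument, to prove a functional limit theorem for shift-register sequences. Lengthening a variable by H\"older's inequality is a familiar device for bilinear sums of quadratic symbols; see Heilbronn \cite{He} and Friedlander and Iwaniec \cite[\S21]{FI}. Our contribution is to apply this device to the form $W_N$, whose double positivity gives uniformity in $t$ without any deep estimate.
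\end{rem}

\section{Properties of the Fourier series $F_{h,N}$ and $F_\X$}\label{s:random}

\subsection{A fourth moment bound for dyadic blocks}

For $h\in\M$ and an integer $N\ge1$, define
$$B_{h,N}(t):=\sum_{N<n\le 2N}\frac{h(n)e(nt)}{n},\qquad W_N(h):=2N\int_0^1|B_{h,N}(t)|^4\,dt\ \ge0.$$
Since $h$ is real and completely multiplicative, expanding the integral gives
\begin{equation}\label{eq:linear}
W_N(h)=\sum_{N^4<k\le16N^4}w_N(k)h(k),
\end{equation}
where
$$w_N(k):=\frac{2N}{k}\,\#\big\{N<n_1,n_2,n_3,n_4\le 2N:\ n_1+n_2=n_3+n_4,\ n_1n_2n_3n_4=k\big\}.$$
These weights are non-negative and satisfy
\begin{equation}\label{eq:weights}
\sum_kw_N(k)\le2,\qquad\sum_{k=\square}w_N(k)\ll N^{-1/2}.
\end{equation}
The first bound holds because $2N/k\le 2N^{-3}$ and at most $N^3$ quadruples satisfy $n_1+n_2=n_3+n_4$. For the second, there are at most $4N^2$ squares $k\le 16N^4$, and the divisor bound $d_4(k)\ll k^{1/8}$ gives $w_N(k)\le2N^{-3}d_4(k)\ll N^{-5/2}$.

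\begin{lem}\label{lem:block}
Let $N\ge1$ be an integer.
\begin{enumerate}
\item[(a)] For every $h\in\M$ we have $\|F_{h,2N}-F_{h,N}\|_\infty\le\|B_{h,N}\|_\infty\le W_N(h)^{1/4}$.
\item[(b)] For every random element $h$ of $\M$ we have, with an absolute implied constant,
$$\ex\,W_N(h)\ll N^{-1/2}+\max_{\substack{1\le k\le16N^4\\k\ne\square}}|\ex\,h(k)|.$$
\end{enumerate}
\end{lem}

\begin{proof}
Write $B=B_{h,N}$. By \eqref{eq:real}, the difference $F_{h,2N}(t)-F_{h,N}(t)$ equals either $\frac1\pi\operatorname{Im}B(t)$ or $\frac1\pi\operatorname{Re}(B(0)-B(t))$, which gives the first inequality in (a). Next, write $B(t)^2=\sum_{2N<j\le4N}c_je(jt)$. The Cauchy--Schwarz inequality and Parseval's identity give
$$|B(t)|^4\le2N\sum_j|c_j|^2=W_N(h).$$
Part (b) follows by taking expectations in \eqref{eq:linear} and using \eqref{eq:weights}.
\end{proof}

\subsection{Almost sure uniform convergence of $F_\X$}

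\begin{pro}\label{pro:random}
Almost surely, $F_{\X,N}$ converges uniformly on $[0,1]$ as $N\to\infty$. If $Y$ is a power of $2$, the limit $F_\X$ satisfies
$$\ex\|F_\X-F_{\X,Y}\|_\infty\ll Y^{-1/8}.$$
\end{pro}

\begin{proof}
We have $\ex\,\X(k)=0$ when $k$ is not a square. Hence Lemma \ref{lem:block} and H\"older's inequality give
\begin{equation}\label{eq:randomblock}
\ex\|F_{\X,2N}-F_{\X,N}\|_\infty\le\ex\|B_{\X,N}\|_\infty\le\big(\ex\,W_N(\X)\big)^{1/4}\ll N^{-1/8}.
\end{equation}
Each partial sum of $B_{\X,N}$ is the convolution of $B_{\X,N}$ with a Dirichlet kernel of $L^1$ norm $O(\log 2N)$. Thus, by \eqref{eq:real},
$$\max_{N\le M\le2N}\|F_{\X,M}-F_{\X,N}\|_\infty\ll(\log 2N)\,\|B_{\X,N}\|_\infty.$$
By \eqref{eq:randomblock}, the sum of the right hand side over $N=1,2,4,\dots$ has finite expectation, so it is almost surely finite. Therefore $(F_{\X,M})_{M\ge1}$ is almost surely a Cauchy sequence in $C([0,1])$. Summing \eqref{eq:randomblock} over $N=Y,2Y,4Y,\dots$ gives the stated bound.
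\end{proof}

\section{Proof of convergence for the truncated paths}\label{s:finite}

We recall two classical facts. First, let $k\ne0$ be an integer which is not a square. By quadratic reciprocity (see \cite[\S9.3]{MVBook}), the function of $m\geq 1$ equal to $\chi_m(k)$ for odd $m$, and to $0$ for even $m$, is a non-principal Dirichlet character modulo $4|k|$. Its sum over a period vanishes, so for all $x\ge1$
\begin{equation}\label{eq:period}
\bigg|\sum_{\substack{m\le x\\m\text{ odd}}}\chi_m(k)\bigg|\le4|k|.
\end{equation}
Second, the Siegel--Walfisz theorem \cite[Chapter 22]{Da} implies that $\sum_{p\le x}\psi(p)\ll_Ax/(\log x)^2$ for every fixed $A>0$ and every non-principal character $\psi$ of modulus at most $(\log x)^A$. Applying this to the character above, with $A=65$, we get
\begin{equation}\label{eq:SW}
\ex_Q\,\chi_p(k)\ll\frac1{\log Q}\qquad\text{uniformly for }0<|k|\le16(\log Q)^{64},\ k\ne\square.
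\end{equation}

\begin{lem}\label{lem:finite}
For every fixed integer $Y\ge1$ and every map $\phi:C([0,1])\to\mathbb R$,
$$\lim_{Q\to\infty}\ex_Q\,\phi(F_{\chi_p,Y})=\ex\,\phi(F_{\X,Y}).$$
\end{lem}

\begin{proof}
Let $T$ consist of $-1$ and the primes up to $Y$. The function $F_{h,Y}$ is determined by the vector $(h(q))_{q\in T}$, which for $h=\X$ is uniformly distributed on $\{-1,1\}^T$. If $Q>Y$, the vector $(\chi_p(q))_{q\in T}$ lies in the same finite set, and it equals a given $\sigma$ with probability
$$2^{-|T|}\,\ex_Q\prod_{q\in T}\big(1+\sigma_q\chi_p(q)\big).$$
No non-empty subset of $T$ has a square product. Expanding and using \eqref{eq:SW}, we see that this probability tends to $2^{-|T|}$.
\end{proof}

\section{Uniform approximation of the processes $\mathcal F_Q$}\label{s:tail}

The following estimate takes the place of tightness.

\begin{pro}\label{pro:key}
Uniformly for integers $1\le N\le Q^{3/4}$, we have
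$$\ex_Q\,W_N(\chi_p)\ll N^{-1/16}.$$
\end{pro}

We prove it in two ranges of $N$, and then deduce the theorem.

\subsection{The ``Siegel--Walfisz'' range: $N\le(\log Q)^{16}$}\label{s:small}

Lemma \ref{lem:block}(b) and \eqref{eq:SW} give at once
$$\ex_Q\,W_N(\chi_p)\ll N^{-1/2}+\frac1{\log Q}\ll N^{-1/16}.$$

\subsection{The range $(\log Q)^{16}<N\le Q^{3/4}$}\label{s:large}

Put $\theta(k):=\ex_Q\,\chi_p(k)$, which is a real number. As the Jacobi symbol is completely multiplicative in its lower argument,
$$\theta(k)^4=\frac1{\pi^*(Q)^4}\sum_{Q\le p_1,\dots,p_4\le2Q}\chi_{p_1p_2p_3p_4}(k).$$
By \eqref{eq:linear}, H\"older's inequality and the first bound in \eqref{eq:weights}, it follows that
\begin{align*}
\big(\ex_Q\,W_N(\chi_p)\big)^4=\Big(\sum_kw_N(k)\theta(k)\Big)^4&\le8\sum_kw_N(k)\theta(k)^4\\
&=\frac8{\pi^*(Q)^4}\sum_{Q\le p_1,\dots,p_4\le2Q}W_N(\chi_{p_1p_2p_3p_4}).
\end{align*}
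Each product $p_1p_2p_3p_4$ is one of the $8Q^4$ odd integers $m\le16Q^4$, and each $m$ arises at most $24$ times. Since $W_N(\chi_m)\ge0$ for every odd $m$, we obtain
$$\big(\ex_Q\,W_N(\chi_p)\big)^4\ll(\log Q)^4\cdot\frac1{8Q^4}\sum_{\substack{m\le16Q^4\\m\text{ odd}}}W_N(\chi_m).$$
We now apply Lemma \ref{lem:block}(b) to $h=\chi_m$, with $m$ chosen uniformly among these odd integers. By \eqref{eq:period}, we have $|\ex\,h(k)|\le8N^4/Q^4$ for every non-square $1\le k\le16N^4$. Hence
$$\big(\ex_Q\,W_N(\chi_p)\big)^4\ll(\log Q)^4\Big(N^{-1/2}+\frac{N^4}{Q^4}\Big)\ll N^{-1/4},$$
because $N^4/Q^4\le N^{-4/3}$ and $(\log Q)^4\le N^{1/4}$ in this range. This proves Proposition~\ref{pro:key}.\qed

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $Y\le Q^{3/4}$ be a power of $2$, and let $Z$ be the power of $2$ with $Q^{3/4}<Z\le2Q^{3/4}$. Split $F_{\chi_p,Z}-F_{\chi_p,Y}$ into dyadic blocks. By \eqref{eq:Polya}, Lemma \ref{lem:block}(a), H\"older's inequality and Proposition \ref{pro:key},
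\begin{equation}\label{eq:tail}
\ex_Q\|f_p-F_{\chi_p,Y}\|_\infty\ll\frac{\log Q}{Q^{1/4}}+\sum_{\substack{Y\le N\le Z/2\\N\text{ a power of }2}}\big(\ex_Q\,W_N(\chi_p)\big)^{1/4}\ll Y^{-1/64}.
\end{equation}
On a separable metric space, convergence in law is equivalent to convergence of the expectations of all bounded Lipschitz functions \cite[Theorem 11.3.3]{Du}. So it suffices to prove \eqref{eq:main} when $\phi$ is bounded and $|\phi(f)-\phi(g)|\le\|f-g\|_\infty$ for all $f,g$. For such $\phi$, \eqref{eq:tail} and Proposition \ref{pro:random} give
$$\big|\ex_Q\,\phi(f_p)-\ex\,\phi(F_\X)\big|\le\big|\ex_Q\,\phi(F_{\chi_p,Y})-\ex\,\phi(F_{\X,Y})\big|+O\big(Y^{-1/64}\big).$$
By Lemma \ref{lem:finite}, the first term on the right tends to $0$ as $Q\to\infty$ with $Y$ fixed. Letting $Y\to\infty$ afterwards completes the proof.
\end{proof}

We end with two remarks, neither of which is needed above.

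\begin{rem}
The passage to four primes is what removes the deeper tools. If one embeds the primes directly in the odd integers up to $2Q$ and applies the P\'olya--Vinogradov inequality, one gets
$$\ex_Q\,W_N(\chi_p)\ll(\log Q)\Big(N^{-1/2}+\frac{N^2\log 2N}{Q}\Big).$$
This gives nothing once $N\ge\sqrt Q$, whereas the error in \eqref{eq:Polya} is small only when $Z$ is larger than $\sqrt Q\log Q$.
\end{rem}

\begin{rem}\label{rem:sieve}
A standard sieve majorant can replace \eqref{eq:SW} in Section \ref{s:small}. Selberg's sieve \cite[\S3.2]{MVBook} provides real weights $\lambda_d$, supported on $d\le Q^{1/4}$, with $\lambda_1=1$ and $|\lambda_d|\le1$, such that $\nu(m):=(\sum_{d\mid m}\lambda_d)^2$ satisfies $\sum_{m\le2Q}\nu(m)\ll Q/\log Q$. For a non-square $k\ge1$, expanding the square and using \eqref{eq:period} shows that the sum of $\nu(m)\chi_m(k)$ over odd $m\le2Q$ is at most $4k\sqrt Q$ in absolute value. Since $\nu(p)=1$ for $p\ge Q$, \eqref{eq:linear} and \eqref{eq:weights} give
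$$\ex_Q\,W_N(\chi_p)\le\frac1{\pi^*(Q)}\sum_{\substack{m\le2Q\\m\text{ odd}}}\nu(m)W_N(\chi_m)\ll N^{-1/2}+\frac{N^4\log Q}{\sqrt Q},$$
which is $O(N^{-1/2})$ for $N\le(\log Q)^{16}$. Thus \eqref{eq:tail} has an elementary proof with an effective constant. Lemma \ref{lem:finite} needs only the prime number theorem for progressions to a fixed modulus.
\end{rem}

\end{document}
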